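\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\Osc}{\operatorname{Osc}}

\title{Fourier decay of the Syracuse random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $a_1,a_2,\ldots$ be independent geometric random variables of mean $2$, and let $\mu_n$ be the law of $\sum_{j=1}^n 3^{j-1}2^{-(a_1+\cdots+a_j)}$ modulo $3^n$. In his work on the Collatz problem, Tao showed that the Fourier coefficients of $\mu_n$ at frequencies prime to $3$ are $O_A(n^{-A})$ for every $A$. We prove that they are at most $\exp(-c(\log n)^3/\log\log n)$ for large $n$, and we obtain the same rate for the mixing of $\mu_n$ at fine scales. All constants are effective. The proof rests on a lower bound for the number of terms of a sparse sum of powers of $3/4$ which is very close to a rational number. The exponential rate predicted by Tao remains open.
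\end{abstract}

\section{Introduction and results}

Let $a_1,a_2,\ldots$ be independent random variables with $\PP(a_j=k)=2^{-k}$ for $k\ge1$, and put $A_j:=a_1+\cdots+a_j$. The series
\begin{equation}\label{eq:S}
S:=\sum_{j\ge1}3^{j-1}2^{-A_j}
\end{equation}
converges in $\Z_3$. Its residue modulo $3^n$ is the $n$-th \emph{Syracuse random variable}, whose law we denote by $\mu_n$. The name comes from the Syracuse map, which sends an odd positive integer $N$ to the odd part of $3N+1$. If $n$ steps of this map remove the powers $2^{a_n},\ldots,2^{a_1}$, in this order, then they lead to an integer congruent to $S$ modulo $3^n$.

For a prime $p$ and $y$ in $\Q_p$, let $\{y\}_p$ be the image of $y$ in $\Q_p/\Z_p=\Z[1/p]/\Z$. We write $e(t):=\exp(2\pi it)$ and set
\[
\widehat\mu_n(\xi):=\E\,e(\{\xi S/3^n\}_3),\qquad
M_n:=\max_{3\nmid\xi}|\widehat\mu_n(\xi)|.
\]
For $1\le m\le n$, the quantity
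\[
\Osc_{m,n}:=\sum_{y\in\Z/3^n\Z}\bigl|\mu_n(y)-3^{m-n}\mu_m(y\bmod 3^m)\bigr|
\]
measures how far $\mu_n$ is from being uniform on the residue classes modulo $3^m$.

The use of independent geometric variables in the Collatz problem goes back to Terras \cite{Te76}. Tao \cite{Tao22} proved that, for any function $f$ tending to infinity, the Collatz orbit of $N$ falls below $f(N)$ for all $N$ in a set of logarithmic density one. The central estimates of his proof are
\begin{equation}\label{eq:tao}
M_n\ll_A n^{-A}\quad\hbox{and}\quad \Osc_{m,n}\ll_A m^{-A},\qquad\hbox{for every $A>0$};
\end{equation}
see Propositions 1.17 and 1.14 of \cite{Tao22}, and \cite{SiOD26} for related work on number rings. In Remark 1.15 of \cite{Tao22}, a heuristic argument suggests that the true rate of mixing is exponential. We are not aware of any published improvement of \eqref{eq:tao}.

Our main result is a quasi-polynomial rate of decay.

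\begin{theorem}\label{th:fourier}
There are effectively computable positive absolute constants $c_1$ and $n_1$ such that
\[
M_n\le\exp\Bigl(-c_1\frac{(\log n)^3}{\log\log n}\Bigr),\qquad\hbox{for $n\ge n_1$}.
\]
\end{theorem}

The proof gives $c_1=10^{-8}$. The same rate holds for the oscillation.

\begin{theorem}\label{th:osc}
There are effectively computable positive absolute constants $c_2$ and $n_2$ such that
\[
\Osc_{m,n}\le\exp\Bigl(-c_2\frac{(\log m)^3}{\log\log m}\Bigr),\qquad\hbox{for $n\ge m\ge n_2$}.
\]
\end{theorem}

These theorems fall short of Tao's prediction. We obtain neither an exponential nor a stretched exponential bound.

Following Tao, we bound $|\widehat\mu_n(\xi)|$ in terms of the number of times that a random sequence of fractional parts stays away from $0$. The difficulty comes from the long stretches during which this sequence is close to $0$. We show that each of them saves a fixed power of $n$, so that it remains to count them. A Liouville-type inequality yields $\gg\log n$ stretches, which would give the bound $\exp(-c(\log n)^2)$. We gain almost a further factor $\log n$ from the next statement.

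\begin{theorem}\label{th:sparse}
Put $\alpha:=3/4$. There is an effectively computable $D_0$ with the following property. Let $D\ge D_0$ be a real number and set $U:=D(\log D)^2$. Let $m_1<\cdots<m_s$ be integers in $(D,U]$. Let $\gamma_1,\ldots,\gamma_s$ be rational numbers written over a common denominator, this denominator and all the numerators being at most $\exp(D^{2/3})$ in absolute value. Let $\beta$ be a rational number with denominator at most $4^D$. Suppose that
\begin{itemize}
\item[\rm(a)] $|\beta-\gamma_1\alpha^{m_1}-\cdots-\gamma_s\alpha^{m_s}|\le\exp(-U/40)$;
\item[\rm(b)] $\gamma_i\alpha^{m_i}+\gamma_{i+1}\alpha^{m_{i+1}}+\cdots+\gamma_j\alpha^{m_j}\ne0$ for $1\le i\le j\le s$;
\item[\rm(c)] for every real $u$ in $[D,U/10]$, the interval $(u,10u]$ contains one of the $m_i$.
\end{itemize}
Then $s>(\log D)/70$.
\end{theorem}

Condition (c) alone only gives $s\gg\log\log D$. The closest earlier work known to us is that of Corvaja and Zannier \cite{CZ02}, who applied the Subspace Theorem to the values at algebraic points of power series with Hadamard gaps. Such series have boundedly many terms in each dyadic range of exponents, whereas here this number is allowed to grow.

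We do not use the Subspace Theorem. Instead, Dirichlet's theorem brings all the $m_i$ close to multiples of one large integer $h$. A similar treatment of exponents occurs in Bombieri's work \cite{Bo93} on effective approximation in the multiplicative group. Our sum then becomes the value, at the very small point $\alpha^h$, of a polynomial with comparatively small coefficients. We apply to it an auxiliary function in the manner of Mahler \cite{Ma29}.

It is natural to ask whether $\log D$ can be replaced by a positive power of $D$ in the conclusion of Theorem \ref{th:sparse}. This would imply the irrationality of $\sum_{j\ge1}(3/4)^{j^k}$ for all large $k$, which, as far as we know, is open.

\section{Proof of Theorem \ref{th:sparse}}

We begin with a lemma saying that a polynomial which is close to an algebraic function has few long gaps. It is a quantitative form of the classical fact that algebraic functions satisfy linear differential equations \cite{Co64}. The dimension count is of the kind used in \cite{BCLSS07}.

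\begin{lemma}\label{le:gaps}
Let $d,J,\omega$ be positive integers with $\omega>d$. Let $P$ be a non-zero polynomial in $\C[X,Y]$ with $\deg_XP\le d$ and $\deg_YP\le J$. Let $g=\sum_kg_kX^k$ be a polynomial such that $X^\omega$ divides $P(X,g(X))$, and put $g_k:=0$ for $k<0$. Then at most $2J$ integers $k<(\omega-d)/J$ satisfy
\begin{equation}\label{eq:gap}
g_k\ne0,\qquad g_{k-1}=\cdots=g_{k-8Jd}=0.
\end{equation}
\end{lemma}

\begin{proof}
Since $\omega>d$, the polynomial $P$ involves $Y$. Factor it into linear factors in $Y$ over the field of Puiseux series. Its leading coefficient vanishes at $0$ to order at most $d$. Hence it has a root $\phi$ such that $g-\phi$ has order at least $(\omega-d)/J$. Let $F$ be the irreducible factor of $P$ with $F(X,\phi)=0$. Then $F_Y(X,\phi)\ne0$.

Put $\vartheta:=X\,\frac{d}{dX}$ and $\mathcal D:=XF_Y\partial_X-XF_X\partial_Y$. Define polynomials $V_i$ by
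\[
V_0:=Y,\qquad V_{i+1}:=F_Y\,\mathcal DV_i-2i\,V_i\,\mathcal DF_Y .
\]
By induction,
\[
F_Y(X,\phi)^{2i}\,\vartheta^i\phi=V_i(X,\phi),\qquad
\deg_XV_i\le2id,\qquad \deg_YV_i\le2i(J-1)+1.
\]
Set $A:=8Jd$. Each of the $(A+1)(2J+1)$ series
\[
F_Y(X,\phi)^{4J}X^a\vartheta^i\phi,\qquad 0\le a\le A,\quad 0\le i\le2J,
\]
is therefore the value at $(X,\phi)$ of a polynomial of degree at most $A+4Jd$ in $X$ and less than $4J^2$ in $Y$. Modulo the multiples of $F$, such polynomials form a space of dimension at most
\[
(A+4Jd+1)J+4J^2d<(A+1)(2J+1).
\]
Thus $\sum_{a=0}^AX^aq_a(\vartheta)\phi=0$ for some polynomials $q_a$ of degree at most $2J$, not all zero. After dividing by a power of $X$, we may suppose that $q_0\ne0$. For an integer $k<(\omega-d)/J$, the coefficient of $X^k$ in this relation gives
\[
\sum_{a=0}^Aq_a(k-a)\,g_{k-a}=0.
\]
If $k$ satisfies \eqref{eq:gap}, then $q_0(k)=0$, and the lemma follows.
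\end{proof}

We also need Siegel's lemma (see Lemma 2.9.1 of \cite{BoGu06}) in the following form. A system of at most $B/2$ homogeneous linear equations in $B$ unknowns, with integer coefficients of absolute value at most $C\ge1$, has a non-zero integer solution whose entries are at most $BC$ in absolute value. We write $\|P\|$ for the sum of the absolute values of the coefficients of a polynomial $P$.

\begin{proof}[Proof of Theorem \ref{th:sparse}]
We suppose that $s\le(\log D)/70$ and derive a contradiction. Every inequality below holds as soon as $D$ exceeds an effectively computable absolute constant.

By Dirichlet's theorem, there are integers $q,b_1,\ldots,b_s$ with
\[
1\le q\le1000^s\le D^{1/10},\qquad |qm_i/U-b_i|\le1/1000\quad(1\le i\le s).
\]
We have $0\le b_1\le\cdots\le b_s\le q$. Put $\tau:=U/q$. If $\tau\ge100D$, then (c) with $u=\tau/100$ gives an index $i$ with $1/100<m_i/\tau\le1/10$, which is impossible. Consequently, the integer $h:=\lfloor\tau\rfloor$ satisfies
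\begin{equation}\label{eq:h}
D^{9/10}\le h\le100D,\qquad |m_i-b_ih|\le\frac{\tau}{1000}+q\le\frac h{500}.
\end{equation}
Set
\[
x:=\alpha^h,\qquad g(X):=\sum_{i=1}^s\gamma_i\alpha^{m_i-b_ih}X^{b_i}.
\]
By (b), the exponents occurring in $g$ with a non-zero coefficient are exactly the $b_i$. Since $g(x)=\sum\gamma_i\alpha^{m_i}$ and $m_i>D$, we have $|g(x)|\le1/2$, and then $|\beta|\le1$ by (a).

Let $\Delta$ be the product of $12^{\lfloor h/500\rfloor}$ and the common denominator of the $\gamma_i$. By \eqref{eq:h}, the polynomial $\Delta g$ has integer coefficients and
\[
\max\{\Delta,\|\Delta g\|\}\le s\exp(D^{2/3})\,16^{h/500}\le H:=\exp(0.006\,h).
\]
Put $d:=\lceil20D/h\rceil$ and $B:=21(d+1)$. Then
\begin{equation}\label{eq:d}
20D\le dh\le120D.
\end{equation}
We look for a non-zero polynomial $P$ in $\Z[X,Y]$, with $\deg_XP\le d$ and $\deg_YP\le20$, such that $X^{10d+1}$ divides the integer polynomial
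\[
R(X):=\Delta^{20}P(X,g(X)).
\]
This is a system of $10d+1$ equations in $B$ unknowns, with integer coefficients of absolute value at most $H^{20}$. Siegel's lemma provides a solution with $\|P\|\le B^2H^{20}$. As $\log(4/3)>0.28$, we get
\begin{equation}\label{eq:R}
\max\{\|R\|,\Delta^{20}\|P\|\}\le B^2H^{40}=B^2\exp(0.24\,h)\le\frac1{2x}.
\end{equation}
From (a), \eqref{eq:R}, the mean value theorem and $h\le100D$, it follows that
\begin{equation}\label{eq:close}
|\Delta^{20}P(x,\beta)-R(x)|\le10\,x^{-1}\exp(-U/40)\le\exp(-U/50).
\end{equation}
Moreover, $|R(x)|\le\|R\|\,x^{10d+1}\le\frac12\,\alpha^{10dh}$ and $\alpha^{10}<1/17$. In view of \eqref{eq:d}, this gives $|P(x,\beta)|\le17^{-dh}$. But the denominator of $P(x,\beta)$ is at most $4^{dh}4^{20D}\le16^{dh}$. Hence $P(x,\beta)=0$, and \eqref{eq:close} becomes
\[
|R(x)|\le\exp(-U/50).
\]
If $R$ is non-zero and has order $k$ at $0$, then \eqref{eq:R} shows that its first term dominates:
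\[
|R(x)|\ge x^k(1-\|R\|\,x)\ge\tfrac12\,\alpha^{kh}.
\]
Since $\log(4/3)<0.29$, this forces $kh\ge U/15$. In all cases, $R$ is therefore divisible by $X^\omega$, where $\omega:=\lceil U/(15h)\rceil$.

We now apply Lemma \ref{le:gaps} with $J=20$. Let $m_1,\ldots,m_t$ be those $m_i$ which do not exceed $U/500$. By \eqref{eq:h} and \eqref{eq:d},
\[
b_i<\frac{U}{400h}\le\frac{\omega-d}{20},\qquad\hbox{for $1\le i\le t$}.
\]
Thus $b_{i+1}-b_i\le160d$ for all but at most $40$ of the indices $i<t$. For the non-exceptional indices we get
\[
m_{i+1}-m_i\le160dh+h\le20000D.
\]
On the other hand, (c) gives $m_1\le10D$, $m_t>U/5000$, and $m_{i+1}\le10m_i$ for every $i<t$. Altogether,
\[
U/5000<m_t\le10^{40}\cdot20000\,sD.
\]
This means that $(\log D)^2<10^{48}s$, which contradicts $s\le(\log D)/70$.
\end{proof}

\section{Proofs of Theorems \ref{th:fourier} and \ref{th:osc}}

Throughout this section, $n$ exceeds an effectively computable absolute constant, $\xi$ is an integer prime to $3$, and $\alpha=3/4$. We use Hoeffding's inequality \cite{Ho63}: if $\nu$ is the number of heads in $2k$ tosses of a fair coin, then $\PP(\nu-k\ge t)$ and $\PP(\nu-k\le-t)$ are at most $\exp(-t^2/k)$ for $t>0$.

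We start with a variant of the reduction in Section 7 of \cite{Tao22}. Tao groups the $a_j$ in pairs. We group the underlying coin tosses instead, in order to have bounded steps. Realize $A_1<A_2<\cdots$ as the positions of the ones in a sequence $\varepsilon_1,\varepsilon_2,\ldots$ of independent uniform bits. Put
\[
\sigma_k:=\varepsilon_{2k-1}+\varepsilon_{2k},\qquad N_k:=\sigma_1+\cdots+\sigma_k,\qquad N_0:=0,
\]
and let $\mathcal F_k$ be the $\sigma$-algebra generated by $\sigma_1,\ldots,\sigma_k$. Then \eqref{eq:S} reads
\[
S=\sum_{k\ge0}w_{k+1}3^{N_k}4^{-k-1},
\]
where $w_k=0,1,2,5$ according as $(\varepsilon_{2k-1},\varepsilon_{2k})=(0,0),(0,1),(1,0),(1,1)$.

Let $\theta_k$ be the element of $\Z[1/3]\cap(-\frac12,\frac12)$ which represents $\{\xi3^{N_k-n}4^{-k-1}\}_3$. It is $\mathcal F_k$-measurable, and it is zero if and only if $N_k\ge n$. We have
\[
e(\{\xi S/3^n\}_3)=\prod_{k\ge0}e(w_{k+1}\theta_k).
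\]
Given all the $\sigma_k$, the $w_k$ are independent, and $w_k$ is uniform on $\{1,2\}$ when $\sigma_k=1$. Hence
\[
|\widehat\mu_n(\xi)|\le\E\prod_{k\ge0}\varphi_k,\qquad\hbox{where }
\varphi_k:=\begin{cases}\cos\pi\theta_k&\hbox{if $\sigma_{k+1}=1$,}\\ 1&\hbox{otherwise.}\end{cases}
\]
Borrowing Tao's term, we call an index $k$ \emph{white} if $|\theta_k|>1/20$. Let $W$ be the number of white indices. If $k$ is white, then
\[
\E(\varphi_k\mid\mathcal F_k)\le\tfrac12\bigl(1+\cos\tfrac\pi{20}\bigr)\le\exp(-1/200).
\]
Conditioning successively and applying Fatou's lemma, we get $\E\bigl(\exp(W/200)\prod_k\varphi_k\bigr)\le1$. Therefore
\begin{equation}\label{eq:red}
|\widehat\mu_n(\xi)|\le\exp(-\lambda/200)+\PP(W<\lambda),\qquad\hbox{for every $\lambda>0$}.
\end{equation}

Set
\[
L:=\lfloor n^{1/10}\rfloor,\qquad G:=\Bigl\lfloor\frac{\log L}{\log16}\Bigr\rfloor,\qquad
s_0:=\Bigl\lceil\frac{(\log n)^2}{700\log\log n}\Bigr\rceil.
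\]
We call $k$ \emph{critical} if $\theta_k$ is divisible by $4^L$, but not by $4^{L+1}$, in the ring $\Z[1/3]$. The first lemma shows that a critical index is very likely to produce many white ones.

\begin{lemma}\label{le:exit}
On the event that $k$ is critical, the probability, given $\mathcal F_k$, that fewer than $G/4$ of the indices $k+L+1,\ldots,k+L+G$ are white is at most $10\cdot2^{-G/2}$.
\end{lemma}

\begin{proof}
Write $\theta_k=4^L\theta'$. For $1\le j\le G$, put
\[
\nu:=N_{k+L}-N_k,\qquad \nu_j:=N_{k+L+j}-N_{k+L},\qquad z_j:=3^{\nu+\nu_j}4^{-j}\theta'.
\]
We condition also on $\nu_1,\ldots,\nu_G$. This does not affect the law of $\nu$, which is that of the number of heads in $2L$ tosses. Since $z_j$ lies in $\Z[1/6]$, we have
\[
\theta_{k+L+j}\equiv\{z_j\}_3\equiv z_j-\{z_j\}_2\pmod 1.
\]
Outside an event of probability at most $\exp(-L/100)$, we have $\nu\le1.1L$, and so
\[
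|z_j|\le3^{1.1L+2G}4^{-L}\le1/20.
\]
Let $\rho$ be the residue of $3^\nu\theta'$ modulo $4^G$. If $\nu\le 1.1L$ and $k+L+j$ is not white, then
\begin{equation}\label{eq:near}
\hbox{$3^{\nu_j}\rho/4^j$ is within $1/10$ of an integer.}
\end{equation}
This condition depends only on $\rho$ modulo $4^j$. It holds for at most one of the four lifts of a given class modulo $4^{j-1}$. Hence at most $2^G4^{G/4}=4^G2^{-G/2}$ residues $\rho$ satisfy \eqref{eq:near} for more than $3G/4$ values of $j$.

As $4$ does not divide $\theta'$, the residue $\rho$ determines $3^\nu$ modulo $2^{2G-1}$, and thus $\nu$ modulo $2^{2G-3}$. The law of $\nu$ is unimodal, and its largest mass is at most $L^{-1/2}\le4^{-G}$. Each value of $\rho$ therefore has probability at most $2^{3-2G}+4^{-G}=9\cdot4^{-G}$. The probability in the lemma is at most $9\cdot2^{-G/2}+\exp(-L/100)\le10\cdot2^{-G/2}$.
\end{proof}

Let $\mathcal E$ be the event that
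\begin{equation}\label{eq:E}
|N_{k'}-N_k-(k'-k)|\le\max\{k'-k,L\}^{3/5},\qquad\hbox{for $0\le k\le k'\le2n$}.
\end{equation}
By Hoeffding's inequality, its complement has probability at most $6n^2\exp(-L^{1/5})$. The second lemma is deterministic, and it is here that Theorem \ref{th:sparse} is used.

\begin{lemma}\label{le:many}
If $\mathcal E$ holds and $W\le(\log n)^3$, then there are $s_0$ critical indices any two of which differ by more than $2L$.
\end{lemma}

\begin{proof}
As in Erd\H os's argument for Bernoulli convolutions \cite{Er40}, we consider the integers
\[
\delta_k:=4\theta_{k+1}-3^{\sigma_{k+1}}\theta_k.
\]
They satisfy $|\delta_k|\le6$, and $\delta_k=0$ unless $k$ or $k+1$ is white. So at most $2(\log n)^3$ of them are non-zero. Let $K$ be the least integer with $N_K\ge n$. Then $n/2\le K\le2n$, we have $\theta_k\ne0$ for $k<K$, and $\theta_k=\delta_k=0$ for $k\ge K$.

Call $k$ a \emph{leader} if $k\ge2L$, $\delta_k\ne0$ and $\delta_{k-1}=\cdots=\delta_{k-2L}=0$. For a leader $k$ we have
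\[
\theta_k=3^{N_k-N_{k-L}}4^{-L}\theta_{k-L}.
\]
By \eqref{eq:E}, this gives $|\theta_k|\le1/20$, whence $0<|\delta_k|<3$. In particular,
\begin{equation}\label{eq:four}
4\nmid\delta_k,\qquad\hbox{for every leader $k$}.
\end{equation}
It follows that $4$ does not divide $\theta_k$, so that $k-L$ is critical. Two leaders differ by more than $2L$. Thus it is enough to find $s_0$ leaders.

We read the sequence backwards from $K$. For $0\le u\le K$, put
\[
r_u:=-\theta_{K-u}\,3^{N_K-N_{K-u}}4^{-u}.
\]
Then $r_0=0$, and the definition of $\delta_k$ gives
\begin{equation}\label{eq:r}
r_u=\sum_{j=1}^uy_j,\qquad\hbox{where } y_j:=\delta_{K-j}\,3^{N_K-N_{K-j+1}}4^{-j}.
\end{equation}
Hence $4^ur_u$ is an integer, which is non-zero for $u\ge1$. Together with \eqref{eq:E}, this yields
\begin{equation}\label{eq:size}
4^{-u}\le|r_u|\le\alpha^{0.9u},\qquad\hbox{for $L\le u\le K$}.
\end{equation}

Let $\mathcal J$ be the set of $j$ with $y_j\ne0$, and let $\mathcal M\subset\mathcal J$ be the set of $j$ for which $K-j$ is a leader. If $j\le K-2L$ lies in $\mathcal J\setminus\mathcal M$, then $\mathcal J$ meets $(j,j+2L]$. Since $\mathcal J$ has at most $2(\log n)^3$ elements, we obtain, with $\ell:=4L(\log n)^3$,
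\begin{equation}\label{eq:cluster}
\mathcal M\cap[j,j+\ell]\ne\emptyset,\qquad\hbox{for every $j\le n/4$ in $\mathcal J$}.
\end{equation}

Let $D\ge n^{1/2}$ be such that $U:=D(\log D)^2\le n/5$. Let $m_1<\cdots<m_s$ be the elements of $\mathcal M$ in $(D,U]$, and let $m_0$ be the largest element of $\mathcal M\cup\{0\}$ not exceeding $D$. We check the assumptions of Theorem \ref{th:sparse} for
\[
\beta:=-r_{m_0},\qquad \gamma_i:=\alpha^{-m_i}(r_{m_i}-r_{m_{i-1}})\quad(1\le i\le s).
\]
The denominator of $\beta$ is at most $4^D$. By \eqref{eq:r},
\[
\gamma_i=\sum_{j\in\mathcal J,\ m_{i-1}<j\le m_i}\delta_{K-j}\,3^{N_K-N_{K-j+1}-m_i}\,4^{m_i-j}.
\]
In this sum, $0\le m_i-j\le\ell$ by \eqref{eq:cluster}. By \eqref{eq:E}, the exponent of $3$ is then at most $U^{3/5}+\ell+1\le2U^{3/5}$ in absolute value. Since $U^{3/5}=o(D^{2/3})$, the $\gamma_i$ have a common denominator and numerators of the required size.

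For (c), let $D\le u\le U/10$ and put $v:=\lfloor u\rfloor$. As $\alpha^8<1/4$, we get $|r_{9v}|<|r_v|$ from \eqref{eq:size}. So $\mathcal J$ meets $(u,9u]$, and $\mathcal M$ meets $(u,10u]$ by \eqref{eq:cluster}.

In particular, $m_s>U/10$. This gives (a), because
\[
\Bigl|\beta-\sum_{i=1}^s\gamma_i\alpha^{m_i}\Bigr|=|r_{m_s}|\le\alpha^{0.09U}\le\exp(-U/40).
\]

The sum in (b) equals $r_{m_j}-r_{m_{i-1}}$. By \eqref{eq:r}, its product with $4^{m_j}$ is an integer congruent to $\pm\delta_{K-m_j}$ modulo $4$. It is non-zero by \eqref{eq:four}.

Theorem \ref{th:sparse} now shows that $(D,U]$ contains more than $(\log n)/140$ elements of $\mathcal M$. We apply this with
\[
D=n^{1/2}(\log n)^{2i},\qquad 0\le i<\frac{\log n}{5\log\log n}.
\]
The corresponding intervals $(D,U]$ are disjoint and lie below $n/5$. Hence $\mathcal M$ has at least $s_0$ elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fourier}]
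Put $\lambda:=s_0G/8$. Since $G\ge(\log n)/28$, we have
\begin{equation}\label{eq:lambda}
\frac{(\log n)^3}{160000\log\log n}\le\lambda\le(\log n)^3.
\end{equation}
Let $t_1$ be the least critical index, and let $t_{i+1}$ be the least critical index which is at least $t_i+L+G$. These stopping times are taken to be infinite when there is no such index. We say that $i$ \emph{fails} if $t_i$ is finite and the interval $(t_i+L,t_i+L+G]$ contains fewer than $G/4$ white indices. Whether $i$ fails is known at time $t_{i+1}$. Lemma \ref{le:exit} and successive conditioning show that any $r$ given values of $i$ all fail with probability at most $(10\cdot2^{-G/2})^r$.

Suppose that $\mathcal E$ holds and $W<\lambda$. Since $L+G\le2L$, Lemma \ref{le:many} implies that $t_1,\ldots,t_{s_0}$ are finite. The intervals $(t_i+L,t_i+L+G]$ are disjoint, so at least half of the integers $1,\ldots,s_0$ fail. Consequently,
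\[
\PP(W<\lambda)\le6n^2\exp(-L^{1/5})+2^{s_0}\bigl(10\cdot2^{-G/2}\bigr)^{s_0/2}\le2\exp(-\lambda).
\]
By \eqref{eq:red}, we get $|\widehat\mu_n(\xi)|\le3\exp(-\lambda/200)$, uniformly in $\xi$. In view of \eqref{eq:lambda}, the theorem holds with $c_1=10^{-8}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:osc}]
We use a simplified form of the Plancherel argument in Section 6 of \cite{Tao22}. Norms are taken with respect to the Haar probability measure of $\Z_3$. The implied constants, and the positive constant $c$, are absolute and effectively computable. With $f_n(y):=3^n\mu_n(y\bmod3^n)$, we have
\begin{equation}\label{eq:tele}
\Osc_{m,n}=\|f_n-f_m\|_1\le\sum_{j>m}\|f_j-f_{j-1}\|_1.
\end{equation}
For a function $f$ on $\Z/3^n\Z$, let $\Pi f$ be obtained by subtracting from $f$ its averages over the classes modulo $3^{n-1}$. Then $\Pi$ is the orthogonal projection on the frequencies prime to $3$. It satisfies $\|\Pi f\|_1\le2\|f\|_1$ and $\Pi f_n=f_n-f_{n-1}$.

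Put $k:=\lceil0.9n\rceil$ and write
\[
S=Z+3^k2^{-A_k}S',\qquad Z:=\sum_{j=1}^k3^{j-1}2^{-A_j},
\]
where $S'$ has the same law as $S$ and is independent of $a_1,\ldots,a_k$. We view $Z$ also as a positive real number. Since $\E\,2^{-a_1/2}=1/(2\sqrt2-1)<1/\sqrt3$, we have $\E\,Z^{1/2}\ll1$.

Let $T\ge1$. For an integer $l$ in $[1.6n,2n]$, let $\mathcal E_l$ be the event that $A_k=l$ and $Z\le T$. By the inequalities of Markov and Hoeffding, the probability that none of these disjoint events occurs is $\ll T^{-1/2}+\exp(-cn)$. Set
\[
g_l(y):=3^n\,\PP(\mathcal E_l,\ Z\equiv y\bmod3^n),\qquad
h_l(y):=3^n\,\PP(\mathcal E_l,\ S\equiv y\bmod3^n).
\]
On $\mathcal E_l$, the positive integer
\[
2^lZ=3^{k-1}+3^{k-2}2^{a_k}+\cdots+2^{a_2+\cdots+a_k}
\]
is at most $2^lT$. It determines $a_k,\ldots,a_2$ in turn, by means of $2$-adic valuations, and then $a_1$. Each of its values thus has probability $2^{-l}\le3^{-n}$. Hence
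\[
g_l(y)\le3^n2^{-l}(1+2^lT3^{-n})\le2T,\qquad\hbox{and so}\qquad \|g_l\|_2^2\le2T.
\]
At a frequency prime to $3$, the Fourier coefficient of $h_l$ is that of $g_l$ multiplied by a number of modulus at most $M_{n-k}$. By Plancherel's formula,
\[
\|\Pi h_l\|_1\le\|\Pi h_l\|_2\le(2T)^{1/2}M_{n-k}.
\]
Summing over $l$, we obtain
\[
\|f_n-f_{n-1}\|_1\ll nT^{1/2}M_{n-k}+T^{-1/2}+\exp(-cn).
\]
We take for $1/T$ the upper bound for $M_{n-k}$ given by Theorem \ref{th:fourier}. For large $n$, this yields
\[
\|f_n-f_{n-1}\|_1\le n^{-2}\exp\Bigl(-\frac{c_1}3\,\frac{(\log n)^3}{\log\log n}\Bigr).
\]
The theorem follows from \eqref{eq:tele}, with $c_2=c_1/3$.
\end{proof}

\end{document}
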